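\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Free}{\mathcal{F}_{n,m}(H)}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mono}{mono}
\DeclareMathOperator{\slack}{slack}
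\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp thresholds for sparse $H$-free graphs]{Sharp thresholds for the typical structure of sparse $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an edge-critical graph with chromatic number $r+1\ge3$. We prove that being $r$-partite has a sharp threshold in the uniformly random $H$-free graph with $n$ vertices and $m\gg n$ edges. This was known for odd cycles and for cliques, whereas for general $H$ only the order of magnitude of the threshold had been found. We give the threshold explicitly whenever it contains a logarithmic factor, and in the remaining case we prove that it is sharp by an entropy argument. For strictly $2$-balanced $H$ we also determine the critical window, inside which the number of edges that must be deleted to obtain an $r$-partite graph is asymptotically Poisson. This refines the theorem of Balogh, Morris, Samotij, and Warnke for every clique on at least four vertices.
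\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $\Free$ be the family of $H$-free graphs with vertex set $[n]$ and $m$ edges, and let $F_{n,m}$ be a uniformly random member of it. A graph $H$ with $\chi(H)=r+1\ge3$ is \emph{edge-critical} if it has a \emph{critical edge}, one whose deletion makes $H$ $r$-colorable. Only for such $H$ can one expect a typical $H$-free graph to be $r$-partite, since otherwise adding an edge to an $r$-partite graph never creates a copy of $H$. When the number of edges is not prescribed, this expectation was confirmed for triangles by Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR}, for cliques by Kolaitis, Pr\"omel, and Rothschild~\cite{KPR}, and in general by Pr\"omel and Steger~\cite{PS92}.

The study of sparse graphs began in~\cite{PS96}, and here the answer depends on $m$. Osthus, Pr\"omel, and Taraz~\cite{OPT} found the sharp threshold for $F_{n,m}$ to be bipartite when $H$ is an odd cycle. Balogh, Morris, Samotij, and Warnke~\cite{BMSW} found the sharp threshold for $H=K_{r+1}$ and conjectured an upper bound for a wider class of graphs. Engelberg, Samotij, and Warnke~\cite{ESW} proved that conjecture and located the threshold up to a constant factor for every edge-critical $H$.

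To state their result, let
\[
m_2=m_2(H)=\max\left\{\frac{e_F-1}{v_F-2}\colon F\subseteq H,\ v_F\ge3\right\},
\]
and call the subgraphs attaining the maximum \emph{densest}. The graph $H$ is \emph{strictly $2$-balanced} if it is its own only densest subgraph. We say that an edge-critical $H$ is of \emph{type I} if every critical edge lies in a densest subgraph, and of \emph{type II} otherwise. For type I, let $\zeta(e)$ be the least number of edges in a densest subgraph containing the critical edge $e$, and let $\zeta=\max_e\zeta(e)$. A strictly $2$-balanced edge-critical graph is of type I, with $\zeta=e_H$. A triangle and a copy of $K_{4,4}$ sharing one vertex form a graph of type II. Put
\[
m_0=\begin{cases}n^{2-1/m_2}(\log n)^{1/(\zeta-1)}&\text{for type I},\\ n^{2-1/m_2}&\text{for type II}.\end{cases}
\]
The following is the edge-critical case of~\cite[Theorem~1.4]{ESW}.

\begin{thm}[\cite{ESW}]\label{thm:ESW}
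For every edge-critical $H$ with $\chi(H)=r+1\ge3$ there are $c,C>0$ such that the probability that $F_{n,m}$ is $r$-partite tends to $0$ if $n\ll m\le cm_0$, and to $1$ if $Cm_0\le m\le\ex(n,H)$.
\end{thm}

\subsection{Main result}

We show that the transition is sharp for every edge-critical graph. The constant $\theta_H$ is defined after the statement.

\begin{thm}\label{thm:main}
For every edge-critical $H$ with $\chi(H)=r+1\ge3$ there is a function $m_H=m_H(n)=\Theta(m_0)$ such that, for every $\eps>0$,
\[
\lim_{n\to\infty}\Pr[\text{$F_{n,m}$ is $r$-partite}]=
\begin{cases}0& n\ll m\le(1-\eps)m_H,\\ 1&(1+\eps)m_H\le m\le\ex(n,H).\end{cases}
\]
If $H$ is of type I, then one may take $m_H=\theta_H\,n^{2-1/m_2}(\log n)^{1/(\zeta-1)}$.
\end{thm}

Let $H$ be of type I. A \emph{core} at a critical edge $e$ is a densest subgraph that contains $e$ and has exactly $\zeta(e)$ edges. A \emph{pattern} is a graph $F$ with an ordered \emph{root} edge $xy$ and a proper coloring of $F-xy$ by $[r]$ in which $x$ and $y$ have color $1$. Isomorphisms of patterns preserve the colors and the ordered root, and we identify isomorphic patterns. A pattern is \emph{full} if $F=H$, in which case its root is a critical edge.

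For a full pattern $\Phi$ whose root $e$ satisfies $\zeta(e)=\zeta$, let $\cC(\Phi)$ be the set of restrictions of $\Phi$ to the cores at $e$. Let $\cC$ be the union of these sets, and call $\cS\subseteq\cC$ \emph{blocking} if it meets every $\cC(\Phi)$. Define
\[
\pi_H=\min_{\cS\text{ blocking}}\ \sum_{\tau\in\cS}\frac1{\aut(\tau)}
\qquad\text{and}\qquad
\theta_H=\frac{r-1}{2r}\cdot r^{1/m_2}\left(\frac{2-1/m_2}{\pi_H}\right)^{1/(\zeta-1)},
\]
where $\aut(\tau)$ is the number of automorphisms of $\tau$.

If $H$ is strictly $2$-balanced, then adding an edge to the complete $r$-partite graph with classes of size $k$ creates $(\pi_H+o(1))k^{v_H-2}$ copies of $H$. Odd cycles and cliques have $\pi_H=1$, which recovers the constants of~\cite{OPT,BMSW}. The wheel with five spokes has $\pi_H=4$.

For type II, our proof gives sharpness but no formula, and we do not know whether $m_H/n^{2-1/m_2}$ converges. The range $m=O(n)$ needs no new argument. There, a random graph with $m$ edges is $H$-free with probability bounded away from zero, so for $r\ge3$ the graph $F_{n,m}$ inherits the sharp threshold for $r$-colorability of Achlioptas and Friedgut~\cite{AF}.

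\subsection{The critical window}

Let $\mono(G)$ be the least number of edges whose deletion makes $G$ $r$-partite. For strictly $2$-balanced graphs we describe the transition itself.

\begin{thm}\label{thm:window}
Let $H$ be strictly $2$-balanced and edge-critical with $\chi(H)=r+1\ge3$, let $m_H=\theta_Hm_0$, and fix $x\in\mathbb R$. If
\[
m=\left(1+\frac{\log\log n+x+o(1)}{(e_H-1)^2\,(2-1/m_2)\log n}\right)m_H,
\]
then $\mono(F_{n,m})$ converges in distribution to a Poisson variable with mean
\[
\Lambda=\frac{\theta_H}{r-1}\exp\left(-\frac{x}{e_H-1}\right).
\]
In particular, $\Pr[\text{$F_{n,m}$ is $r$-partite}]\to e^{-\Lambda}$.
\end{thm}

The case $H=K_3$ is due to Jenssen, Perkins, and Potukuchi~\cite{JPP}. To our knowledge the theorem is new for all other $H$, including the larger cliques and the longer odd cycles.

\subsection{Related work}

For triangles, \cite{JPP} also describes $F_{n,m}$ well below the threshold. Its chromatic number is studied further by Mizgerd, Perkins, and Wang~\cite{MPW}, and regular graphs are treated by DeCamillis and Gao~\cite{DG}. Hoshen and Samotij~\cite{HS} and Hoshen, Samotij, and Zhukovskii~\cite{HSZ} found the sharp threshold for the largest $H$-free subgraphs of $G(n,p)$ to be $r$-partite, when $H$ is strictly $2$-balanced and edge-critical. Kwan and Pham~\cite{KP} and Jenssen, Perkins, Potukuchi, and Simkin~\cite{JPPS} obtained variational formulas for the logarithm of the probability of being $H$-free when $m=\Theta(n^{2-1/m_2})$ and $H$ is strictly $2$-balanced. Estimates on that scale do not detect exact $r$-colorability.

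Our counting framework comes from~\cite{OPT,BMSW,ESW}. In particular, we take from~\cite{BMSW} the use of optimal colorings and of maximal subgraphs of bounded degree. Section~\ref{sec:rich} is a strict form of a monotonicity property of decreasing events that goes back to Bollob\'as and Thomason~\cite{BT}. Its proof conditions on a small set of coordinates in order to compare a conditioned random graph with a product measure, an idea used for lower tails by Kozma and Samotij~\cite{KS}; see also Chin~\cite{Chin}.

\subsection{Outline of the paper}

Section~\ref{sec:outline} sketches the argument, and Sections~\ref{sec:prelim} and~\ref{sec:col} contain the tools. Section~\ref{sec:cost} estimates the probability that given monochromatic edges create no copy of $H$. The entropy argument is in Section~\ref{sec:rich}. In Section~\ref{sec:many} we discard the graphs with many monochromatic edges, and in Section~\ref{sec:final} we deduce the two theorems.

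\subsection{Notation}

We identify graphs on $[n]$ with their edge sets. For a graph $E$, we write $E_q$ for the random subgraph that keeps each edge independently with probability $q$. A \emph{coloring} is an ordered partition $\Pi=(V_1,\dots,V_r)$ of $[n]$. We identify it with the corresponding complete $r$-partite graph, so that $\Pi^c$ is the set of monochromatic pairs. It is \emph{optimal} for $G$ if $e(G\setminus\Pi)=\mono(G)$.

We fix $H$, write $h=v_H$, and assume without loss of generality that $H$ has no isolated vertices. Logarithms are natural and $n$ is always sufficiently large. Implicit constants may depend on $H$ and on constants fixed earlier, except that in a term such as $O(\gamma)$ they do not depend on $\gamma$.

\section{Outline of the proof}\label{sec:outline}

\subsection{Why is $m_H$ the threshold?}

Let $H$ be of type I, fix a coloring with nearly equal classes, and let $p$ be the edge density between the classes. Allowing one monochromatic edge multiplies the number of graphs by about $m/(r-1)$. In return, this edge must not extend to a copy of $H$. The cheapest way to ensure this is that it extends to no pattern from some blocking set, which has probability about $e^{-\kappa}$, where
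\begin{equation}\label{eq:kappa}
\kappa=\pi_H\,(n/r)^{(\zeta-1)/m_2}\,p^{\zeta-1}.
\end{equation}
The two effects balance when $\kappa\approx\log m$, that is, when $m\approx m_H$.

\subsection{Sketch of the proof}

Two further kinds of graphs compete with the $r$-partite ones: those that are far from $r$-partite, and those in which some vertices have large degree into every color class. For type II, a single monochromatic edge is always too expensive, so these two kinds decide the threshold.

We do not count them. Instead, we show that randomly deleting edges strictly improves their standing against the $r$-partite graphs. Hence, if they are not negligible at $m$, then $r$-partite graphs are rare at every $m'\le(1-\eps)m$. This proves sharpness for type II. For type I, the same improvement can be repeated an unbounded number of times, which shows that both kinds are negligible. The remaining monochromatic edges form a graph of small maximum degree, and a correlation inequality lets us treat them one at a time.

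\section{Preliminaries}\label{sec:prelim}

\subsection{Parameters}

Fix constants $c<C$ as in Theorem~\ref{thm:ESW}, with $c\le\theta_H/2$ and $C\ge2\theta_H$ for type I. Put $m_-=\lfloor cm_0\rfloor$ and $m_+=\lceil Cm_0\rceil$. From now on we assume that $m_-\le m\le m_+$. Let
\[
N=\ex(n,K_{r+1}),\qquad p=m/N,\qquad\lambda=p/(1-p),\qquad\omega=pn^{1/m_2}.
\]
Since $H$ contains a cycle, $m_2>1$, so $np=n^{\Omega(1)}$ and $p=n^{-\Omega(1)}$. For type II we have $\omega=\Theta(1)$. For type I we have $\omega^{\zeta-1}=\Theta(\log n)$, and with $m_H=\theta_Hm_0$,
\begin{equation}\label{eq:kappa-m}
\kappa=\big(1+O(n^{-2})\big)(m/m_H)^{\zeta-1}(2-1/m_2)\log n.
\end{equation}
We shall use two degree bounds,
\[
D_1=\big\lfloor np/(\log n)^{2h+1}\big\rfloor\qquad\text{and}\qquad D_2=\big\lfloor np/\sqrt{\log n}\big\rfloor.
\]
For $F\subseteq H$ with at least one edge, let $\slack(F)=m_2(v_F-2)-(e_F-1)$. This is nonnegative, it vanishes only if $F$ is densest or a single edge, and
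\begin{equation}\label{eq:slack}
n^{v_F-2}p^{e_F-1}=\omega^{e_F-1}n^{\slack(F)/m_2}.
\end{equation}

The \emph{weight} of a family $\cF$ of graphs on $[n]$ is $w(\cF)=\sum_{G\in\cF}p^{e(G)}(1-p)^{N-e(G)}$. If all members of $\cF$ are subgraphs of $E$, then
\begin{equation}\label{eq:w}
w(\cF)=(1-p)^{N-e(E)}\,\Pr(E_p\in\cF).
\end{equation}
If they all have $m$ edges, then $|\cF|\le n^2w(\cF)\binom Nm$, because $m$ is a mode of $\Bin(N,p)$. We also note that
\begin{equation}\label{eq:sum}
\sum_{j\le k}\frac{x^j}{j!}\le\left(\frac{3x}k\right)^k\qquad\text{for }0<k\le x.
\end{equation}

\subsection{Tools}

In Lemmas~\ref{lem:janson} and~\ref{lem:corr}, $R$ is a random subset of a finite set that contains each element $x$ independently with probability $p_x$. The first lemma collects the inequalities of Harris and Janson; see~\cite[Section~2.2]{JLR}.

\begin{lemma}\label{lem:janson}
Let $(B_i)$ be nonempty sets and let $\mu=\sum_i\Pr(B_i\subseteq R)$. Let $\Delta=\sum\Pr(B_i\cup B_j\subseteq R)$, summed over ordered pairs $i\ne j$ with $B_i\cap B_j\ne\emptyset$. Then
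\[
\prod_i\big(1-\Pr(B_i\subseteq R)\big)\le\Pr(B_i\nsubseteq R\text{ for all }i)\le\min\left\{e^{-\mu+\Delta/2},\ e^{-\mu^2/(2(\mu+\Delta))}\right\}.
\]
\end{lemma}

The next inequality is proved in Appendix~\ref{sec:omitted} by a standard interpolation.

\begin{lemma}\label{lem:corr}
Let $\cA$ and $\cB$ be families of sets, and suppose that $p_x\le1/2$ whenever $x$ lies in a member of each. Let $\cX$ and $\cY$ be the events that $R$ contains no member of $\cA$ and of $\cB$, respectively. Then
\[
\Pr(\cX\cap\cY)\le\Pr(\cX)\Pr(\cY)\exp\Big(2\sum_{A\in\cA,\,B\in\cB}|A\cap B|\,\Pr(A\cup B\subseteq R)\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:copies}
If a graph $\Gamma$ on $[n]$ contains at least $xn^{h-1}$ copies of $H$, then for all $q\in(0,1]$,
\[
-\log\Pr(\Gamma_q\text{ is $H$-free})=\Omega\big(xnq\cdot\min\{1,qn^{1/m_2}\}^{e_H}\big).
\]
\end{lemma}
\begin{proof}
A copy of $H$ meets $O(n^{h-v_J})$ copies in a subgraph isomorphic to $J$. Hence $\mu^2/(\mu+\Delta)=\Omega(x/n)\min_Jn^{v_J}q^{e_J}$, where $J\subseteq H$ has at least one edge. Now apply~\eqref{eq:slack} with $q$ in place of $p$.
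\end{proof}

Finally, we need the combination of the removal lemma~\cite{EFR} and the stability theorem of Erd\H{o}s and Simonovits~\cite{Sim}.

\begin{lemma}\label{lem:stab}
For every $\xi>0$ there is $\xi'>0$ such that every graph $\Gamma$ on $[n]$ with fewer than $\xi'n^h$ copies of $H$ and more than $(1-1/r)n^2/2-\xi'n^2$ edges satisfies $\mono(\Gamma)\le\xi n^2$.
\end{lemma}

\section{On $r$-colorable graphs}\label{sec:col}

Let $\cP(\gamma)$ be the set of colorings with $\big||V_i|-n/r\big|\le\gamma n$ for all $i$, and let $\gamma_n=(\log n)^{-2}$. Writing $\dev(\Pi)=\sum_i(|V_i|-n/r)^2$, we have
\begin{equation}\label{eq:ePi}
N\ge e(\Pi)=N-\dev(\Pi)/2+O(1).
\end{equation}
For $T\subseteq\Pi^c$, define
\[
P_T=\Pr(\Pi_p\cup T\text{ is $H$-free}),
\]
which is decreasing in $T$. The $H$-free graphs $G$ with $G\setminus\Pi=T$ have total weight
\begin{equation}\label{eq:wT}
(1-p)^{N-e(\Pi)}\lambda^{e(T)}P_T\le\lambda^{e(T)}P_T.
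\end{equation}
By~\eqref{eq:sum} and~\eqref{eq:ePi}, if $\gamma\ge\gamma_n$, $\Pi\notin\cP(\gamma)$, and $1\le k\le n^2p$, then the $H$-free graphs with $e(G\setminus\Pi)\le k$ have weight at most
\begin{equation}\label{eq:unbal}
\exp(-\gamma^2n^2p/3)\cdot(3n^2p/k)^k.
\end{equation}

Let $\dist(\Pi,\Pi')$ be the least number of vertices that must be recolored to turn $\Pi$ into a relabeling of $\Pi'$. At most $r!\,(rn)^j$ colorings are at distance $j$ from $\Pi$. The next two lemmas follow~\cite{PS95,BMSW}.

\begin{lemma}\label{lem:dist}
If $\Pi\in\cP(\frac1{2r})$, then $e(\Pi\setminus\Pi')\ge\dist(\Pi,\Pi')\cdot n/(4r^4)$ for every $\Pi'$.
\end{lemma}
\begin{proof}
For each $i$, let $L_i$ be a largest set of the form $V_i\cap V_j'$, so that $|L_i|\ge n/(2r^2)$. If two of the $L_i$ lie in the same class of $\Pi'$, then $e(\Pi\setminus\Pi')\ge n^2/(4r^4)$. Otherwise, every class of $\Pi'$ contains exactly one $L_i$, and at least $\dist(\Pi,\Pi')$ vertices lie outside $\bigcup_iL_i$. Each of them is joined in $\Pi\setminus\Pi'$ to the whole of some $L_i$.
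\end{proof}

\begin{lemma}\label{lem:unique}
Fix $k\ge0$. Let $\Pi\in\cP(\frac1{2r})$ and let $T\subseteq\Pi^c$ have $k$ edges. Among the $m$-edge graphs $G$ with $G\setminus\Pi=T$, all but a proportion $e^{-\Omega(np)}$ have $\Pi$ as their only optimal coloring, up to relabeling.
\end{lemma}
\begin{proof}
If $\dist(\Pi,\Pi')=j\ge1$, then the number of edges of $G$ in $\Pi\setminus\Pi'$ is hypergeometric with mean $\Omega(jnp)$. It is therefore at most $k$ with probability $e^{-\Omega(jnp)}$. Sum over $\Pi'$.
\end{proof}

Our unit of counting is
\[
U=\frac1{r!}\sum_{\Pi\in\cP(\gamma_n)}\binom{e(\Pi)}m.
\]
At least $r^n/(n+1)^{r-1}$ colorings have $e(\Pi)=N$, so $U\ge n^{-r}r^n\binom Nm$. Consequently,
\begin{equation}\label{eq:negl}
\text{a family of $m$-edge graphs of weight at most $r^nn^{-r-3}$ has at most $U/n$ members.}
\end{equation}
By~\eqref{eq:unbal}, \eqref{eq:negl}, and Lemma~\ref{lem:unique} with $k=0$, there are $(1+o(1))U$ graphs with $m$ edges that are $r$-partite.

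For a nonempty $A\subseteq[n]$, let $E(\Pi,A)$ be the union of $\Pi$ and all pairs that meet $A$. We always write $a=|A|$. The following lemma passes from one coloring to all of them.

\begin{lemma}\label{lem:spread}
Fix $c>0$, and let $\Pi\in\cP(\frac1{2r})$ and $m_-\le m'\le m_+$. If $E=E(\Pi,A)$ has at least $e^{canp}\binom N{m'}$ subgraphs that are $H$-free and have $m'$ edges, then $F_{n,m'}$ is $r$-partite with probability at most $1/n$.
\end{lemma}
\begin{proof}
The hypothesis forces $e(E)\ge N$, so $\dev(\Pi)=O(an)$ by~\eqref{eq:ePi}. By the usual entropy bound for multinomial coefficients, the number of colorings $\Pi'$ with the same class sizes as $\Pi$ is at least
\[
(n+1)^{-r}r^ne^{-r\dev(\Pi)/n}\ge r^nn^{-O(a)}.
\]
For each of them, fix a permutation of $[n]$ that maps $\Pi$ to $\Pi'$, and let $E'$ be the image of $E$.

If $\dist(\Pi',\Pi'')=j\ge16r^4a$, then Lemma~\ref{lem:dist} gives
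\[
e(E'\cap E'')\le e(\Pi'\cap\Pi'')+2an\le N-jn/(8r^4).
\]
So $E'\cap E''$ has at most $e^{-\Omega(jnp)}\binom N{m'}$ subgraphs with $m'$ edges. Summing over $\Pi''$, we see that at least half of the $H$-free $m'$-edge subgraphs of $E'$ lie in no such $E''$. Each graph in this half lies in at most $n^{O(a)}$ of the images of $E$. Therefore
\[
|\cF_{n,m'}(H)|\ge r^nn^{-O(a)}e^{canp}\binom N{m'}\ge n\cdot r^n\binom N{m'},
\]
whereas at most $r^n\binom N{m'}$ graphs with $m'$ edges are $r$-partite.
\end{proof}

\section{The cost of monochromatic edges}\label{sec:cost}

In this section we fix $\Pi\in\cP(\frac1{2r})$ and estimate $P_T$. We use only the order of magnitude of $\omega$, so the results also hold when $p$ is changed by a constant factor and $\kappa$ is changed according to~\eqref{eq:kappa}. Patterns and full patterns make sense for both types.

Let $f=\{u,v\}\subseteq V_i$ with $u<v$, and exchange the names of the colors $1$ and $i$. An \emph{embedding} of a pattern at $f$ is a color-preserving injection $\varphi$ of its vertices into $[n]$ that maps the root to $(u,v)$. The image $B(\varphi)\subseteq\Pi$ of the non-root edges is a \emph{copy} of the pattern at $f$. For $G\subseteq\Pi$, the graph $G+f$ contains $H$ if and only if $G$ contains a copy of a full pattern at $f$. Each full pattern has $\Theta(n^{h-2})$ embeddings at $f$. Put
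\[
M=n^{h-2}p^{e_H-1}.
\]

\subsection{A rough bound}

Let $\varphi$ and $\varphi'$ be embeddings of full patterns whose copies intersect. Let $J\subseteq H$ consist of the edges that $\varphi'$ maps into $B(\varphi)\cap B(\varphi')$, together with their endpoints. Call $\varphi'$ \emph{attached} to $\varphi$ if $J$ contains both of its root vertices, and \emph{loose} otherwise.

\begin{lemma}\label{lem:overlap}
Fix $\varphi$, and let $\varphi'$ range over the embeddings, at edges of $T$, of a full pattern with root $e$. The sum of $p^{|B(\varphi')\setminus B(\varphi)|}$ over the loose $\varphi'$ is $O(M\Delta(T)/(np))$. The sum over the attached $\varphi'$ is
\[
O(M)\big/\min\{n^{v_F-2}p^{e_F-1}\colon e\in F\subseteq H,\ v_F\ge3\}.
\]
\end{lemma}
\begin{proof}
There are $O(1)$ choices for $J$ and for the restriction of $\varphi'$ to $V(J)$, and each term equals $p^{e_H-1-e_J}$.

If $\varphi'$ is attached, then at most $n^{h-v_J}$ choices remain. They contribute $M/(n^{v_F-2}p^{e_F-1})$ with $F=J+e$.

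If $\varphi'$ is loose, then at most $\Delta(T)n^{h-v_J-1}$ choices remain, as $e(T)\le n\Delta(T)$. They contribute $M\Delta(T)/(n^{v_J-1}p^{e_J})$, and $n^{v_J-1}p^{e_J}=\Omega(np)$ by~\eqref{eq:slack}.
\end{proof}

Let $\kappa_0=\log n$ for type I and $\kappa_0=(\log n)^2$ for type II. Estimates of the following kind also appear in~\cite{BMSW,ESW}.

\begin{lemma}\label{lem:rough}
There is $c_0>0$, independent of $\Pi$, such that every nonempty $T\subseteq\Pi^c$ satisfies
\[
P_T\le\exp\big(-c_0\,e(T)\min\{\kappa_0,\,np/\Delta(T)\}\big).
\]
\end{lemma}
\begin{proof}
Choose a critical edge $e$ with $\zeta(e)=\zeta$ for type I, and one that lies in no densest subgraph for type II. By~\eqref{eq:slack}, the minimum in Lemma~\ref{lem:overlap} is $\Omega(\kappa_0)$. Apply Lemma~\ref{lem:janson} to the embeddings, at the edges of $T$, of one full pattern with root $e$. Then $\mu=\Theta(e(T)M)$ and $\mu+\Delta=O\big(\mu M(1/\kappa_0+\Delta(T)/(np))\big)$.
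\end{proof}

\subsection{A sharp bound}

In the rest of this section, $H$ is of type I and $\Pi\in\cP(\gamma)$.

A proper subgraph of a core that contains its root is not densest. Moreover, two distinct cores $Q$ and $Q'$ at $e$ share no vertex outside $e$. Indeed,
\[
\slack(Q\cap Q')+\slack(Q\cup Q')=\slack(Q)+\slack(Q')=0,
\]
so $Q\cap Q'$ would be densest if it had a third vertex.

Every $\tau\in\cC$ has $\zeta-1$ non-root edges and $(\zeta-1)/m_2$ non-root vertices, none of them isolated. Hence distinct patterns in $\cC$ have distinct copies, and each copy of $\tau$ comes from $\aut(\tau)$ embeddings. For $\cS\subseteq\cC$, put
\[
\kappa_\cS=(n/r)^{(\zeta-1)/m_2}p^{\zeta-1}\sum_{\tau\in\cS}\frac1{\aut(\tau)}=O(\log n),
\]
so that $\kappa$ is the minimum of $\kappa_\cS$ over the blocking sets.

Let $W$ be a set of $O(\log n)$ vertices disjoint from $f$, and consider the copies at $f$ of patterns in $\cS$ that avoid $W$. The expected number of them in $\Pi_p$ is $(1+O(\gamma))\kappa_\cS+o(1)$. If two distinct copies intersect, then their common edges and the root form a proper subgraph of a core. By~\eqref{eq:slack}, this gives $\Delta=n^{-\Omega(1)}$ in Lemma~\ref{lem:janson}. Therefore
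\begin{equation}\label{eq:cores}
\Pr(\Pi_p\text{ contains none of these copies})=\exp\big(-(1+O(\gamma))\kappa_\cS+o(1)\big).
\end{equation}

\begin{lemma}\label{lem:sharp}
For every $\sigma>0$ there is $\gamma>0$ such that the following hold for all $\Pi\in\cP(\gamma)$.
\begin{enumerate}[(i)]
\item $P_{\{f\}}\ge e^{-(1+\sigma)\kappa}$ for every $f\in\Pi^c$.
\item $P_T\le e^{-(1-\sigma)\kappa e(T)}$ for every $T\subseteq\Pi^c$ with $\Delta(T)\le D_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Forbid all copies at $f$ of the patterns in a blocking set with $\kappa_\cS=\kappa$. For each full pattern whose root $e$ has $\zeta(e)<\zeta$, also forbid the copies of its restriction to one core. These additional copies have expected number $O(\omega^{\zeta-2})=o(\log n)$. If no forbidden copy appears, then $\Pi_p+f$ is $H$-free, so (i) follows from Harris's inequality.

(ii) Since $M$ may be a power of $n$, we first sparsify. \emph{Activate} each embedding of a full pattern independently with probability $\nu=\min\{1,(\log n)^h/M\}$. Let $\cO_f$ be the event that no active embedding $\varphi$ at $f$ has $B(\varphi)\subseteq\Pi_p$. Then $P_T\le\Pr(\bigcap_{f\in T}\cO_f)$.

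Apply Lemma~\ref{lem:corr} repeatedly, adding one edge of $T$ at a time and regarding the activations as extra coordinates. The resulting error in the exponent is at most a constant times
\[
\sum\nu^2p^{|B(\varphi)\cup B(\varphi')|},
\]
summed over embeddings $\varphi,\varphi'$ at distinct edges of $T$ whose copies intersect. By Lemma~\ref{lem:overlap}, the loose pairs contribute $O(e(T)(\nu M)^2D_1/(np))$. If $\varphi'$ is attached to $\varphi$, then the image of $\varphi$ contains a second edge of $T$. Only $O(e(T)D_1n^{h-3})$ embeddings $\varphi$ have this property, so the attached pairs contribute $O(e(T)(\nu M)^2D_1/n)$. By the choice of $D_1$,
\begin{equation}\label{eq:product}
P_T\le e^{O(e(T)/\log n)}\prod_{f\in T}\Pr(\cO_f).
\end{equation}

It remains to show that $\Pr(\cO_f)\le2e^{-(1-\sigma/2)\kappa}$. Let $\eta>0$ be a small constant and let $\ell=\lceil\eta\log n\rceil$. We may assume that $\Pi_p\supseteq G_1\cup G_2$, where $G_1$ and $G_2$ are independent and distributed as $\Pi_{(1-\eta)p}$ and $\Pi_{\eta p}$. In $G_1$, choose a maximal collection $\cK$ of copies at $f$ of patterns in $\cC$ that are vertex-disjoint outside $f$, with at most $\ell$ copies of each pattern. Let $\cS$ be the set of patterns in $\cC$ that occur fewer than $\ell$ times in $\cK$.

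\smallskip
\noindent\textbf{Case 1: $\cS$ is blocking.}
By maximality, $G_1$ has no copy of a pattern in $\cS$ that avoids the vertices of $\cK$ outside $f$. For a fixed $\cK$, this event is independent of the event that $\cK$ is present in $G_1$. By~\eqref{eq:sum} and~\eqref{eq:cores}, the probability of this case is at most
\[
\Big(\sum_{j\le\ell}\frac{O(\log n)^j}{j!}\Big)^{|\cC|}e^{-(1-O(\gamma+\eta))\kappa}\le n^{O(\eta\log(1/\eta))}e^{-(1-O(\gamma+\eta))\kappa}.
\]
Since $\kappa=\Theta(\log n)$, this is at most $e^{-(1-\sigma/2)\kappa}$ when $\gamma$ and $\eta$ are small.

\smallskip
\noindent\textbf{Case 2: $\cS$ is not blocking.}
Condition on $G_1$. There is a full pattern $\Phi$, with root $e$ and $\zeta(e)=\zeta$, such that $\cK$ contains $\ell$ copies of each member of $\cC(\Phi)$. Let $Q_1,\dots,Q_j$ be the cores at $e$ and let $Q$ be their union. Assign to each $Q_i$ its own $\lfloor\ell/h\rfloor$ copies from $\cK$, and fix one embedding of $Q_i$ onto each of them. If $Q=H$, then $M=\Theta((\log n)^j)$ with $j<h$. In that case $\nu=1$, and $\cO_f$ has already failed. Assume therefore that $Q\ne H$.

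Consider the embeddings of $\Phi$ that use an assigned embedding on each $Q_i$ and map all other vertices outside $\cK$. If one of them is active and maps $H\setminus Q$ into $G_2$, then $\cO_f$ fails. The expected number of such embeddings is
\[
\mu=\Theta\big(\nu(\log n)^jn^{h-v_Q}p^{e_H-e_Q}\big)=\Theta(\nu M)\gg\log n,
\]
because $M\ge\omega^{e_H-1}\ge\omega^\zeta$.

Now suppose that the images of $H\setminus Q$ under two distinct such embeddings intersect, and let $J\subseteq H\setminus Q$ be the graph formed by the shared edges in the second embedding. Suppose that $J$ contains non-root vertices of exactly $i$ cores, and let $F$ be the union of $e$, $J$, and these cores. The images of $V(J)$ determine the copies used for these $i$ cores. Hence such pairs contribute to $\Delta$ at most
\[
\frac{O(\mu^2)}{(\log n)^i\,n^{|V(J)\setminus V(Q)|}\,p^{e_J}}=\frac{O(\mu^2)}{n^{v_F-2}p^{e_F-1}}.
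\]
The graph $F$ contains $e$ and is not a core, so either it is not densest or $e_F>\zeta$. By~\eqref{eq:slack}, the last denominator is at least $\omega^\zeta\gg\log n$. Thus $\mu^2/(\mu+\Delta)\gg\log n$, and by Lemma~\ref{lem:janson} the conditional probability of $\cO_f$ is at most $e^{-\kappa}$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $H$ be strictly $2$-balanced, $\Pi\in\cP(\gamma_n)$, and $T\subseteq\Pi^c$. If $\Delta(T)\le D_1$, then $P_T\le e^{-(\kappa-o(1))e(T)}$. If $T$ is a matching with $O(1)$ edges, then $P_T\ge e^{-\kappa e(T)-o(1)}$.
\end{lemma}
\begin{proof}
Here $\cC$ is the set of all full patterns, and it is the only blocking set. Also $M=\Theta(\log n)$, so $\nu=1$. The upper bound follows from~\eqref{eq:cores} and~\eqref{eq:product}, since $\gamma_n\kappa=o(1)$.

If $T$ is a matching of bounded size, then the expected number of copies of $H$ in $\Pi_p\cup T$ that use exactly one edge of $T$ is $\kappa e(T)+o(1)$. The expected number that use $j\ge2$ edges of $T$ is $O(n^{h-2j}p^{e_H-j})=O(M(n^2p)^{1-j})=o(1)$. Every copy uses an edge of $\Pi$, so Harris's inequality gives the lower bound.
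\end{proof}

\section{Rich families}\label{sec:rich}

\subsection{Setup}

Let $\Pi\in\cP(\frac1{2r})$, let $A\ne\emptyset$, and put $E=E(\Pi,A)$. The choice $A=[n]$, which gives $E=K_n$, is allowed. Let $\cF$ be a nonempty family of $H$-free subgraphs of $E$, and write
\[
L=-\log\Pr(E_p\in\cF)\qquad\text{and}\qquad y=e(E)-N\le an.
\]
By~\eqref{eq:w},
\begin{equation}\label{eq:L}
w(\cF)\ge e^{-Kanp}\qquad\text{implies}\qquad L\le(K+2)anp\quad\text{and}\quad y\ge-Kan.
\end{equation}

Let $\psi(x)=x\log x-x+1\ge0$. We call $\cF$ \emph{$c$-rich} if the following holds. Let $R\subseteq E$, and let $(q_e)_{e\in E}$ be the edge probabilities of any distribution on $\cF$. Suppose that
\begin{equation}\label{eq:rich}
e(R)\le cn^2,\qquad\sum_{e\in R:\,e\cap A\ne\emptyset}q_e\le canp,\qquad p\sum_{e\in E\setminus R}\psi(q_e/p)\le L+canp.
\end{equation}
Then the graph $\Gamma=\{e\in E\setminus R\colon q_e\ge cp\}$ contains at least $can^{h-1}$ copies of $H$.

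We shall use the following consequence of the inequality $\psi(u)\ge ut-e^t$, applied with $e^t=x/s$. If $x\ge s$ and $S$ is a set of at most $s$ pairs with $\sum_{e\in S}q_e\ge xp$, then
\begin{equation}\label{eq:convex}
\sum_{e\in S}\psi(q_e/p)\ge x\big(\log(x/s)-1\big).
\end{equation}

\subsection{Two sources of rich families}

\begin{lemma}\label{lem:far}
For every $\delta>0$ there is $c>0$ such that the following holds with $A=[n]$. If the family $\cF=\{G\in\Free\colon\mono(G)>\delta n^2p\}$ has weight at least $e^{-cn^2p}$, then it is $c$-rich.
\end{lemma}
\begin{proof}
Choose $\xi\ll\delta$, then $\xi'$ from Lemma~\ref{lem:stab}, and then $c\ll\min\{\xi,\xi'\}$. Suppose that~\eqref{eq:rich} holds but $\Gamma$ has fewer than $cn^h$ copies of $H$. By~\eqref{eq:w}, $L\le(\frac1{2r}+2c)n^2p$, so
\begin{equation}\label{eq:far}
\sum_{e\notin R}\psi(q_e/p)\le\Big(\frac1{2r}+3c\Big)n^2.
\end{equation}

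If $e(\Gamma)\le(1-1/r)n^2/2-\xi'n^2$, then at least $(\frac1{2r}+\xi'-2c)n^2$ pairs outside $R$ have $q_e<cp$. Each contributes at least $\psi(c)$ to the sum. Since $\psi(c)\to1$ as $c\to0$, this contradicts~\eqref{eq:far}.

Otherwise, Lemma~\ref{lem:stab} gives a coloring $\Pi'$ with $e(\Gamma\setminus\Pi')\le\xi n^2$. By the definition of $\cF$, we have $\sum_{e\notin\Pi'}q_e\ge\delta n^2p$. The pairs outside $\Gamma$ contribute at most $2cn^2p$ to this sum, so those in $\Gamma\setminus\Pi'$ contribute at least $\delta n^2p/2$. For small $\xi$, \eqref{eq:convex} again contradicts~\eqref{eq:far}.
\end{proof}

\begin{lemma}\label{lem:high}
For all $\beta,\rho,K>0$ there is $c>0$ such that the following holds. Let $a\le cn$, and let $A'\subseteq A$ have at least $\rho a$ elements. Suppose that $w(\cF)\ge e^{-Kanp}$ and that, in every member of $\cF$, every $v\in A'$ has at least $\beta np$ neighbors in each $V_j$. Then $\cF$ is $c$-rich.
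\end{lemma}
\begin{proof}
Put $K'=8(K+3)/\rho$, and choose $\xi$ small in terms of $\beta$ and $K'$. Let $c$ be small in terms of all these constants, and assume~\eqref{eq:rich}. By~\eqref{eq:L}, we have $\sum_{e\in E\setminus R}\psi(q_e/p)\le(K+3)an$. Call $v\in A'$ \emph{good} if
\[
\sum_{u:\,uv\in R}q_{uv}\le\beta np/4\qquad\text{and}\qquad\sum_{u:\,uv\notin R}\psi(q_{uv}/p)\le K'n.
\]
At most $8ca/\beta+2(K+3)a/K'\le\rho a/2$ vertices of $A'$ are not good.

Let $v$ be good, and let $W_j$ be the set of its $\Gamma$-neighbors in $V_j$. Since $\sum_{u\in V_j}q_{uv}\ge\beta np$, we have $\sum_{u\in W_j}q_{uv}\ge\beta np/2$. By~\eqref{eq:convex} and the choice of $\xi$, this forces $|W_j|>\xi n$ for every $j$. Furthermore,
\[
e(\Pi\setminus\Gamma)\le cn^2+(K+3)an/\psi(1/2)=O(c)\,n^2.
\]

Let $x$ be an endpoint of a critical edge of $H$, and fix a proper $r$-coloring of $H-x$. At least $(\xi n/2)^{h-1}$ injections map $x$ to $v$ and the $j$th color class into $W_j$ for every $j$. All but $O(c)n^{h-1}$ of them embed $H$ in $\Gamma$. Summing over the good vertices, we find at least $\rho a(\xi n/2)^{h-1}/(4h!)\ge can^{h-1}$ copies of $H$ in $\Gamma$.
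\end{proof}

\subsection{Thinning a rich family}

The following proposition is the main step of the paper.

\begin{prop}\label{prop:thin}
Fix $c,K,\eps>0$.
\begin{enumerate}[(i)]
\item If $H$ is of type I, then every $c$-rich family has weight less than $e^{-Kanp}$.
\item If $H$ is of type II, then there is $\eta=\eta(c,\eps)\in(0,1]$ with the following property. Suppose that some $c$-rich family has weight at least $e^{-\eta anp}$ and that its members have between $(1-\eta)m$ and $m$ edges. Then $\Pr[\text{$F_{n,m'}$ is $r$-partite}]\le1/n$ whenever $m_-\le m'\le(1-\eps)m$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cF$ be $c$-rich with $w(\cF)\ge e^{-Kanp}$, where we take $K=1$ in (ii). Let $G$ be $E_p$ conditioned to lie in $\cF$. Write $D(\cdot\,\|\,\cdot)$ for the relative entropy of the laws of two random variables. Let $d(q)$ be the relative entropy of the Bernoulli law with mean $q$ with respect to the one with mean $p$, and note that $d(q)\ge p\psi(q/p)$. For $S\subseteq E$ and $t\in[0,1]$, put
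\[
f(S)=D(G\cap S\,\|\,S_p)\qquad\text{and}\qquad g(t)=\Ex f(E_t).
\]
Then $g(0)=0$ and $g(1)=L$. By the chain rule, for $e\notin S$,
\[
f(S+e)-f(S)=\Ex\,d\big(\Pr(e\in G\mid G\cap S)\big).
\]
This is nonnegative, and it increases with $S$ by Jensen's inequality. Since
\[
g'(t)=\sum_{e\in E}\Ex\big[f(E_t+e)-f(E_t-e)\big],
\]
the function $g$ is increasing and convex. In particular, $(1-t)g'(t)\le L$.

\begin{claim}\label{claim:convex}
There are $t_0\in(0,1/4]$ and $c_1>0$, depending only on $c$, $K$, and $H$, such that
\[
g'(2t)-g'(t)\ge c_1anp\cdot\min\{1,t\omega\}^{e_H}\qquad\text{for all }0<t\le t_0.
\]
\end{claim}
\begin{proof}
Let $R=E_t$ be independent of $G$, and let $q_e=\Pr(e\in G\mid R,G\cap R)$. These are the edge probabilities of a distribution on $\cF$, and
\begin{equation}\label{eq:gprime}
\Ex\sum_{e\in E\setminus R}d(q_e)=(1-t)g'(t)\le L.
\end{equation}

We first show that~\eqref{eq:rich} holds with probability bounded away from zero. By~\eqref{eq:L}, \eqref{eq:gprime}, and Markov's inequality, its third condition holds with probability at least $c/(K+2+c)$. Its first condition fails with probability at most $t/c$. For the second, let $Z(\cdot)$ count the edges that meet $A$. Then
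\[
\Ex Z(G)\le\log\Ex e^{Z(G)}\le L+\log\Ex e^{Z(E_p)}\le(K+4)anp.
\]
The sum in the second condition equals $Z(G\cap R)$, so that condition fails with probability at most $t(K+4)/c$. For small $t_0$, all three conditions hold with probability at least $c/(2(K+2+c))$.

Now let $R'$ contain each edge of $E\setminus R$ independently with probability $t/(1-t)$, so that $R\cup R'$ is distributed as $E_{2t}$. Given $R$ and $G\cap R$, let $G^*$ contain each $e\in E\setminus R$ independently with probability $q_e$, independently of $R'$. Put
\[
I=D\big((R',G\cap R')\,\big\|\,(R',G^*\cap R')\big),
\]
where both laws are conditioned on $R$ and $G\cap R$. The chain rule and~\eqref{eq:gprime} give
\[
g(2t)-g(t)=\Ex I+\Ex\sum_{e\in R'}d(q_e)=\Ex I+tg'(t).
\]
The graph $G\cap R'$ is always $H$-free, and therefore
\[
I\ge-\log\Pr\big(G^*\cap R'\text{ is $H$-free}\mid R,G\cap R\big).
\]
The edges of $G^*\cap R'$ are conditionally independent, and each edge of $\Gamma$ appears with probability at least $tcp$. When~\eqref{eq:rich} holds, richness and Lemma~\ref{lem:copies} thus give $I=\Omega(t\,anp\min\{1,t\omega\}^{e_H})$. As $I\ge0$ always, the same bound holds for $\Ex I$. Finally, $g(2t)-g(t)\le tg'(2t)$ by convexity, so $g'(2t)-g'(t)\ge\Ex I/t$.
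\end{proof}

For type I we have $\omega\to\infty$. Given any fixed $k$, summing Claim~\ref{claim:convex} over $t=t_0/2,\dots,t_0/2^k$ yields $g'(t_0)\ge kc_1anp$. But $g'(t_0)\le2L\le2(K+2)anp$. For large $k$ this is a contradiction, which proves (i).

For type II we have $\omega=\Theta(1)$. The function $\phi(t)=tL-g(t)$ is concave and vanishes at $0$ and $1$. By the claim, $\phi'(t_0)-\phi'(2t_0)=\Omega(anp)$. Concavity gives
\[
|\phi'(t)|\le\frac{\max\phi}{\min\{t,1-t\}}\qquad\text{and}\qquad\phi(t)\ge\min\{t,1-t\}\max\phi.
\]
So there is $c_2=c_2(c,\eps)>0$ such that
\begin{equation}\label{eq:strict}
g(u)\le uL-c_2anp\qquad\text{whenever }m_-/m_+\le u\le1-\eps/2.
\end{equation}

Let $\eta\le\eps/4$ be small in terms of $c_2$, and put $u=m'/((1-2\eta)m)$, which lies in this range. Let $\cF'$ be the family of $H$-free subgraphs of $E$ with between $m'$ and $m'+3\eta m$ edges. Given $G$, the number of edges of $G\cap E_u$ is binomial, with mean between $m'+u\eta m$ and $m'+2\eta m$. Hence $G\cap E_u\in\cF'$ with probability $1-o(1)$. By the data processing inequality,
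\[
g(u)\ge D(G\cap E_u\,\|\,E_{up})\ge-(1-o(1))\log\Pr(E_{up}\in\cF')-\log2.
\]
Together with~\eqref{eq:strict}, this yields $\log\Pr(E_{up}\in\cF')\ge-uL+(c_2-o(1))anp$.

Let $z_k\binom Nk$ be the number of $H$-free subgraphs of $E$ with $k$ edges. Since $|y|\le an$, we have $\log w(\cF)=py-L+o(anp)$. Therefore
\begin{align*}
\sum_{m'\le k\le m'+3\eta m}z_k\,\Pr(\Bin(N,up)=k)&=(1-up)^{-y}\,\Pr(E_{up}\in\cF')\\
&\ge w(\cF)^u\,e^{(c_2-o(1))anp}\ge e^{(c_2-2\eta)anp}.
\end{align*}
So $z_k\ge e^{(c_2-2\eta)anp}$ for some $k$ in this range. The proportion of $k$-edge subgraphs of $E$ that are $H$-free decreases with $k$, and hence
\[
z_{m'}\ge z_k\prod_{i=m'}^{k-1}\frac{N-i}{N+y-i}\ge e^{(c_2-O(\eta))anp}\ge e^{c_2anp/2}.
\]
Lemma~\ref{lem:spread} now gives (ii).
\end{proof}

\section{Graphs with many monochromatic edges}\label{sec:many}

Put $\sigma=(1-1/m_2)/50$ and $k_0=\lceil\sqrt{np}\,\rceil$. In this section we prove the following.

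\begin{prop}\label{prop:many}
\leavevmode
\begin{enumerate}[(i)]
\item If $H$ is of type I and $\kappa\ge(1-\sigma)\log m$, then at most $U/n$ graphs $G\in\Free$ have $\mono(G)>k_0$.
\item If $H$ is of type II and $\eps>0$ is fixed, then either $\Pr[\text{$F_{n,m}$ is $r$-partite}]\ge1-2/n$, or $\Pr[\text{$F_{n,m'}$ is $r$-partite}]\le1/n$ whenever $m_-\le m'\le(1-\eps)m$.
\end{enumerate}
\end{prop}

We treat both types together. For type II, assume that the second alternative fails. By Proposition~\ref{prop:thin}, for both types and every $c>0$ there is then $\eta(c)\in(0,1]$ such that the following holds.
\begin{itemize}
\item[($*$)] A $c$-rich family whose members have between $(1-\eta(c))m$ and $m$ edges has weight less than $e^{-\eta(c)anp}$.
\end{itemize}
By~\eqref{eq:negl}, it suffices to show that the exceptional graphs have weight at most $r^nn^{-r-3}$. These are the $G\in\Free$ with $\mono(G)>k_0$ for type I, and those with $\mono(G)>0$ for type II.

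\subsection{Parameters}

Let $c_0$ be as in Lemma~\ref{lem:rough}, and choose $\rho,\beta\in(0,1)$ with
\[
2\rho+\beta\log(6/\beta)\le\min\{1,\sigma c_0/4\}.
\]
Put $K=4/\sigma$, let $c_*$ be the constant that Lemma~\ref{lem:high} gives for $\beta,\rho,K$, and put $\eta=\eta(c_*)$. Choose $\gamma\le\frac1{2r}$, for type I so small that Lemma~\ref{lem:sharp} applies with $\sigma$. Finally, choose $\delta>0$ such that
\[
\delta n^2p\le\eta m\qquad\text{and}\qquad\delta\log(3/\delta)\le\min\{\gamma^2/6,\,c_0c_*/4\}.
\]

By Lemma~\ref{lem:far} and ($*$), the graphs in $\Free$ with $\mono(G)>\delta n^2p$ have weight $e^{-\Omega(n^2p)}$. Assign an optimal coloring to each of the other graphs. By~\eqref{eq:unbal}, the graphs assigned to a given $\Pi\notin\cP(\gamma)$ have weight at most $e^{-\gamma^2n^2p/6}$. So fix $\Pi\in\cP(\gamma)$. It is enough to show that the exceptional graphs assigned to $\Pi$ have weight $O(n^{-r-4})$.

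\subsection{Splitting the monochromatic edges}

Let $G$ be assigned to $\Pi$, and put $T=G\setminus\Pi$. Choose a maximal subgraph of $T$ with maximum degree at most $D_2$, and let $A$ be the set of its vertices of degree $D_2$. Let $T_A$ consist of the edges of $T$ that meet $A$. By maximality, $\Delta(T\setminus T_A)\le D_2$. Moreover, $T_A$ has a subgraph with maximum degree at most $D_2$ and at least $aD_2/2$ edges. By Lemma~\ref{lem:rough},
\begin{equation}\label{eq:PTA}
P_{T_A}\le e^{-c_0anp/2}.
\end{equation}

Repeat this construction in $T\setminus T_A$ with $D_1$ in place of $D_2$. This gives a set $X$ and a partition $T=T_A\cup T_X\cup T_0$ in which every edge of $T_X$ meets $X$, and
\[
\Delta(T_X)\le D_2,\qquad e(T_X)\ge|X|D_1/2,\qquad\Delta(T_0)\le D_1.
\]
Let $A'=\{v\in A\colon\deg_T(v)\ge\beta np\}$. Since $\Pi$ is optimal, every $v\in A'$ has at least $\beta np$ neighbors in each class.

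By~\eqref{eq:sum}, \eqref{eq:wT}, and~\eqref{eq:PTA}, the graphs with $a>c_*n$ have weight at most
\[
(3/\delta)^{\delta n^2p}\,e^{-c_0c_*n^2p/2}\le e^{-c_0c_*n^2p/4}.
\]
We assume from now on that $a\le c_*n$.

\subsection{The high degree vertices}

Fix $A$ and $A'$, and let $G$ range over the graphs that give rise to them. Let $Z$ be the weight of the family of all graphs $G\setminus(T_X\cup T_0)$, and let $Y$ be the sum of $\lambda^{e(T_A)}$ over the graphs $T_A$ that occur. If $A=\emptyset$, then $Y,Z\le1$.

\begin{claim}\label{claim:A}
There is a constant $s\in[\sigma,1)$, equal to $\sigma$ for type I, such that $Z^sY^{1-s}\le e^{-\Omega(anp)}$ whenever $A\ne\emptyset$.
\end{claim}
\begin{proof}
Choosing the neighborhoods in $T_A$ of the vertices of $A$ one at a time, and using~\eqref{eq:sum}, we obtain
\[
Y\le(1+\lambda)^{n|A'|}(6/\beta)^{\beta anp}\le\exp\big((2|A'|+a\beta\log(6/\beta))np\big)\le e^{3anp}.
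\]
By~\eqref{eq:wT} and~\eqref{eq:PTA}, we also have $Z\le Ye^{-c_0anp/2}$.

If $|A'|\le\rho a$, then $Y\le e^{\sigma c_0anp/4}$. Hence $Z^sY^{1-s}\le e^{-\sigma c_0anp/4}$ for every $s\in[\sigma,1]$.

Suppose that $|A'|>\rho a$. The graphs $G\setminus(T_X\cup T_0)$ are $H$-free subgraphs of $E(\Pi,A)$. They have between $(1-\eta)m$ and $m$ edges, and they contain all edges of $G$ that meet $A$. By Lemma~\ref{lem:high}, they form a $c_*$-rich family unless $Z<e^{-Kanp}$. For type I, Proposition~\ref{prop:thin}(i) therefore gives $Z<e^{-Kanp}$, and so $Z^\sigma Y^{1-\sigma}\le e^{-anp}$. For type II, ($*$) gives $Z<e^{-\eta anp}$, and we may take $s=1-\eta/6$.
\end{proof}

\subsection{Summary}

Put $s_1=\sigma(1-s)$ and $s_2=(1-\sigma)(1-s)$, so that $s+s_1+s_2=1$. By the definition of $Z$ and by~\eqref{eq:wT}, the graphs with given $A$, $A'$, $T_X$, and $T_0$ have weight at most
\begin{multline}\label{eq:three}
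\lambda^{e(T_X)+e(T_0)}\min\{Z,\ YP_{T_X},\ YP_{T_0}\}\\
\le\big(Z^sY^{1-s}\big)\cdot\big(\lambda^{e(T_X)}P_{T_X}^{s_1}\big)\cdot\big(\lambda^{e(T_0)}P_{T_0}^{s_2}\big).
\end{multline}
Each factor is at most $1$ when $A$, $X$, or $T_0$, respectively, is empty. We sum the three factors separately.

There are at most $(2n)^a$ pairs $(A,A')$ with $|A|=a$. By Claim~\ref{claim:A}, the first factor sums to $e^{-\Omega(np)}$ over $A\ne\emptyset$.

For the second factor, let $X\ne\emptyset$ and $k=e(T_X)\ge|X|D_1/2$. Given $k$, there are at most $2^k$ choices of $X$. Given $X$, the sum of $\lambda^k$ over all $T_X$ is at most
\[
\binom{|X|n}k\lambda^k\le(6n\lambda/D_1)^k=(\log n)^{O(k)}.
\]
By Lemma~\ref{lem:rough}, $P_{T_X}\le\exp(-c_0k\sqrt{\log n})$. So the second factor sums to at most $\sum_{k\ge D_1/2}e^{-3k}\le e^{-D_1}$ over $X\ne\emptyset$.

The third factor sums to at most $x^k/k!$ over the graphs $T_0$ with $k$ edges, where $x$ is as follows. For type II, Lemma~\ref{lem:rough} lets us take
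\[
x=n^2p\exp\big(-s_2c_0(\log n)^2\big).
\]
For type I, Lemma~\ref{lem:sharp} and the assumption on $\kappa$ let us take
\[
x=n^2p\cdot m^{-(1-\sigma)^4}\le m^{5\sigma}\le(np)^{1/4}.
\]

For type II, an exceptional graph has at least one of $A$, $X$, and $T_0$ nonempty. For type I, it has $A\ne\emptyset$, $X\ne\emptyset$, or $e(T_0)>k_0$. Summing~\eqref{eq:three}, we see that the exceptional graphs have weight at most
\[
2e^x\big(e^{-\Omega(np)}+e^{-D_1}\big)+\sum_k\frac{x^k}{k!},
\]
where $k\ge1$ for type II and $k>k_0$ for type I. In both cases this is smaller than any power of $1/n$, which proves Proposition~\ref{prop:many}.\qed

\section{Proofs of the main theorems}\label{sec:final}

\subsection{Graphs of type II}

Let $m_H$ be the least $m\in[m_-,m_+]$ for which $F_{n,m}$ is $r$-partite with probability at least $1/2$. By Theorem~\ref{thm:ESW}, it exists and exceeds $m_-$. Fix $\eps\in(0,1)$ and apply Proposition~\ref{prop:many}(ii) with $\eps/2$.

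If $(1+\eps)m_H\le m\le m_+$, then the second alternative fails at $m'=m_H$, so the first one holds. At $m=m_H-1$ the first alternative fails, so the second one holds, and it covers every $m'$ with $m_-\le m'\le(1-\eps)m_H$. Together with Theorem~\ref{thm:ESW}, this proves Theorem~\ref{thm:main} for type II.\qed

\subsection{Graphs with few monochromatic edges}

From now on, $H$ is of type I. Let $\Pi\in\cP(\gamma_n)$ and $k\le k_0$. Then $e(\Pi)=(1-O(\gamma_n^2))N$ and $e(\Pi^c)=(1+o(1))n^2/(2r)$. So the number of $m$-edge graphs with exactly $k$ monochromatic edges is
\begin{equation}\label{eq:k}
\binom{e(\Pi^c)}k\binom{e(\Pi)}{m-k}=\frac1{k!}\left(\frac{(1+o(1))m}{r-1}\right)^k\binom{e(\Pi)}m,
\end{equation}
uniformly in $\Pi$ and $k$.

For $T\subseteq\Pi^c$ with $k$ edges, let $P_T^*$ be the proportion of $H$-free graphs among the $m$-edge graphs $G$ with $G\setminus\Pi=T$. Put $p^\pm=(1\pm(\log n)^{-3/2})p$, and let $P_T^\pm$ be $P_T$ computed with $p^\pm$. The proportion of $H$-free graphs decreases with the number of edges taken from $\Pi$. By Chernoff's inequality, $e(\Pi_{p^-})\le m-k\le e(\Pi_{p^+})$ with probability at least $1-e^{-n}$. Hence
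\begin{equation}\label{eq:transfer}
P_T^+-e^{-n}\le P_T^*\le(1+o(1))P_T^-.
\end{equation}
Replacing $p$ by $p^\pm$ changes $\kappa$ by $o(1)$, and $\Delta(T)\le k_0\ll D_1$. So Lemmas~\ref{lem:sharp} and~\ref{lem:exact} apply to $P_T^\pm$.

If $\kappa\ge(1-\sigma)\log m$, then by Proposition~\ref{prop:many}(i), \eqref{eq:unbal}, and~\eqref{eq:negl},
\begin{equation}\label{eq:reduce}
\begin{gathered}
\text{all but $o(U)$ graphs $G\in\Free$ have $\mono(G)\le k_0$}\\
\text{and an optimal coloring in $\cP(\gamma_n)$.}
\end{gathered}
\end{equation}
Each of these graphs has at least $r!$ optimal colorings in $\cP(\gamma_n)$, by relabeling.

\subsection{The $0$-statement}

Let $m_-\le m\le(1-\eps)m_H$. By~\eqref{eq:kappa-m}, $\kappa\le(1-\eps/2)\log m$. Lemma~\ref{lem:sharp}(i) and~\eqref{eq:transfer} give $P^*_{\{f\}}\ge m^{-1+\eps/4}$ for every $\Pi\in\cP(\gamma_n)$ and $f\in\Pi^c$. By Lemma~\ref{lem:unique} and~\eqref{eq:k}, the number of $G\in\Free$ with $\mono(G)=1$ is at least
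\[
(1-o(1))\,U\cdot\frac m{r-1}\big(m^{-1+\eps/4}-e^{-\Omega(np)}\big)\gg U.
\]
Only $(1+o(1))U$ graphs are $r$-partite, so the $0$-statement follows.

\subsection{The $1$-statement}

Let $(1+\eps)m_H\le m\le m_+$, so that $\kappa\ge(1+\eps/2)\log m$. Lemma~\ref{lem:sharp}(ii) and~\eqref{eq:transfer} give $P_T^*\le2m^{-(1+\eps/4)k}$ for every $T$ with $k\le k_0$ edges. By~\eqref{eq:k} and~\eqref{eq:reduce}, the number of graphs in $\Free$ that are not $r$-partite is at most
\[
o(U)+2U\sum_{k\ge1}\frac{(2m^{-\eps/4})^k}{k!}=o(U).
\]
Together with Theorem~\ref{thm:ESW}, this completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The critical window}

Let $H$ and $m$ be as in Theorem~\ref{thm:window}. By~\eqref{eq:kappa-m},
\[
\kappa=(2-1/m_2)\log n+\frac{\log\log n+x}{e_H-1}+o(1),\qquad\text{so}\qquad\frac{me^{-\kappa}}{r-1}\to\Lambda.
\]
In particular, \eqref{eq:reduce} holds. By Lemma~\ref{lem:exact}, \eqref{eq:k}, and~\eqref{eq:transfer}, for each $k\le k_0$ the number of graphs described in~\eqref{eq:reduce} with $\mono(G)=k$ is at most
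\begin{equation}\label{eq:upper}
(1+o(1))\,U\,\frac{(\Lambda+o(1))^k}{k!},
\end{equation}
uniformly in $k$.

Now fix $k$. Almost all $k$-edge subgraphs $T$ of $\Pi^c$ are matchings, and for these $P_T^*\ge(1-o(1))e^{-\kappa k}$ by Lemma~\ref{lem:exact} and~\eqref{eq:transfer}. Since $e^{-\kappa k}\gg e^{-\Omega(np)}$, Lemma~\ref{lem:unique} and~\eqref{eq:k} show that at least $(1-o(1))U\Lambda^k/k!$ graphs $G\in\Free$ have $\mono(G)=k$.

The bounds~\eqref{eq:upper} are uniformly summable, so $|\Free|=(e^\Lambda+o(1))U$. Therefore
\[
\Pr[\mono(F_{n,m})=k]\to e^{-\Lambda}\Lambda^k/k!
\]
for every $k\ge0$. This proves Theorem~\ref{thm:window}.\qed

\appendix

\section{Omitted proof}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
For a subset $S$ of the ground set, let $R_1$ and $R_2$ be copies of $R$ that agree on $S$ and are independent outside $S$. Put $F(S)=\Pr(R_1\in\cX,\,R_2\in\cY)$. Then $F(\emptyset)=\Pr(\cX)\Pr(\cY)$, and $F$ equals $\Pr(\cX\cap\cY)$ on the whole ground set.

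Fix $x\notin S$. Conditioning on all other coordinates, we see that
\[
F(S+x)-F(S)=p_x(1-p_x)\,\Pr(\text{$x$ is pivotal for $\cX$ in $R_1$ and for $\cY$ in $R_2$}).
\]
This vanishes unless $x$ lies in a member of each family, so we may assume that $p_x\le1/2$.

If $x$ is pivotal for both events, then the decreasing event $\mathcal D=\{R_1-x\in\cX,\ R_2-x\in\cY\}$ holds. Moreover, $A-x\subseteq R_1$ and $B-x\subseteq R_2$ for some $A\in\cA$ and $B\in\cB$ that contain $x$. For fixed $A$ and $B$, the latter event is increasing and has probability at most $\Pr((A\cup B)-x\subseteq R)$. By Harris's inequality and the bound $F(S)\ge(1-p_x)^2\Pr(\mathcal D)$,
\[
F(S+x)\le F(S)\Big(1+\frac1{1-p_x}\sum_{A,B\ni x}\Pr(A\cup B\subseteq R)\Big).
\]
Adding the elements to $S$ one at a time proves the lemma.
\end{proof}

\end{document}
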